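\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of no repulsion]{A short proof of no repulsion between
critical points of planar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beliaev, Cammarota and Wigman that the
two-point correlation function of the critical points of a smooth isotropic
planar Gaussian field equals an explicit positive constant plus $O(r^2)$ at
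small distance $r$. The two Hessian determinants in the Kac--Rice formula are
written as the values of one polynomial at opposite points, and both the main
term and the error term are read off from this. We also correct a factor of $2$
in the constant. The same argument applies to non-degenerate stationary fields
that are not isotropic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Critical points at short distances}

The critical points of a smooth stationary Gaussian field $F:\R^2\to\R$ form a
point process, and a basic question about this process is how often two of its
points lie close together. Let $N(B)$ be the number of critical points in a set
$B$, and let $B_x(\epsilon)$ be the disc of radius $\epsilon$ about $x$. Close
pairs are described by the \emph{two-point correlation function}
\begin{equation}\label{eq:def}
K_2(x,y)=\lim_{\epsilon_1,\epsilon_2\to0}
\frac{\E[N(B_x(\epsilon_1))\,N(B_y(\epsilon_2))]}
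{\pi\epsilon_1^2\cdot\pi\epsilon_2^2},\qquad x\neq y.
\end{equation}
For isotropic $F$ it depends only on $r=\|x-y\|$, and we write $K_2(r)$. One
speaks of \emph{repulsion} if $K_2(r)\to0$ as $r\to0$, and of
\emph{attraction} if $K_2(r)\to\infty$.

Beliaev, Cammarota and Wigman showed that neither occurs for the random plane
wave, whose covariance is $J_0(r)$. In this case \cite{BCW1}
\begin{equation}\label{eq:rwm}
K_2(r)=\frac{1}{96\sqrt3\,\pi^2}+O(r^2).
\end{equation}
Muirhead \cite{Mu} ruled out attraction for a large class of stationary fields.
The main theorem of \cite{BCW2} extends \eqref{eq:rwm} to all smooth isotropic
fields. Its proof diagonalises the $6\times6$ conditional covariance matrix of
the Hessians at $x$ and $y$, and expands the eigenvalues and eigenvectors in
$r$ by computer algebra.

The leading term has since been obtained in other ways. Aza\"is and Delmas
\cite{AD} found it in every dimension, from the conditional law of the two
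Hessians and random matrix theory. Ladgham and Lachi\`eze-Rey \cite{LL} found it
in the plane, through Taylor expansions of the field with random remainders.
Both results are stated as asymptotic equivalences. Our purpose is to prove the
whole expansion, error term included, by a short argument that can be checked
by hand.

\subsection{Statement of the main results}

Let $F$ be stationary, isotropic, nonconstant and a.s.\ of class $C^4$. After
adding a constant to $F$, multiplying it by a constant and rescaling the plane,
we may assume that $F$ is centred, with covariance function
\begin{equation}\label{eq:cov}
C_F(r)=1-r^2+g_4r^4-g_6r^6+O(r^8).
\end{equation}

\begin{theorem}\label{thm:main}
Let $F:\R^2\to\R$ be a nonconstant stationary isotropic Gaussian field, a.s.\
of class $C^4$ and normalised as in \eqref{eq:cov}. Then, as $r\to0$,
\[
K_2(r)=a_F+O(r^2),\qquad\text{where}\qquad
a_F=\frac{4\sqrt3}{\pi^2}\,(5g_6-2g_4^2)>0.
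\]
\end{theorem}

\begin{corollary}
The critical points of such a field exhibit neither repulsion nor attraction.
\end{corollary}

\begin{remark}\label{rem:constant}
Theorem \ref{thm:main} is the main theorem of \cite{BCW2}, with $C^4$ in place
of $C^{4+\epsilon}$ and with the constant corrected. In the arXiv version of
\cite{BCW2} the constant is printed as
$\frac{\sqrt3}{\pi^2}(A^2+B^2)/\sqrt\Phi$, where
\[
A^2=\Psi+(5g_6-2g_4^2)\sqrt\Phi,\qquad B^2=-\Psi+(5g_6-2g_4^2)\sqrt\Phi,
\]
and $\Phi>0$ and $\Psi$ are polynomials in $g_4,g_6$. This equals $a_F/2$. The
factor is lost only in the last step of that proof, where the prefactor should
be $384/(4\pi^2\cdot16\sqrt3)=2\sqrt3/\pi^2$. As a check, the covariance
$J_0(2r)$ has $g_4=1/4$ and $g_6=1/36$, so that $a_F=\sqrt3/(18\pi^2)$.
Dividing by $2^4$ to undo the scaling gives \eqref{eq:rwm}. Our value also
agrees with \cite[Theorem 5.1]{LL}.
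\end{remark}

The authors of \cite{BCW2} expected isotropy to be inessential. Our proof
confirms this with no further computation, provided that the constant is
allowed to depend on the direction.

\begin{theorem}[Dropping isotropy]\label{thm:aniso}
Let $F:\R^2\to\R$ be a stationary Gaussian field, a.s.\ of class $C^4$, whose
partial derivatives of orders $1$, $2$ and $3$ at the origin form a
non-degenerate vector. There is a continuous function $a_F>0$ on the unit
circle such that $K_2(0,re)=a_F(e)+O(r^2)$ as $r\to0$, uniformly in the unit
vector $e$.
\end{theorem}

The proof expresses the gradients and Hessians at the points $(\pm h,0)$,
exactly, through averages over the segment that joins them. When both gradients
vanish, the two Hessian determinants become $p(h)$ and $p(-h)$ for a single
random polynomial $p$ without constant term. Their product is then
$-p'(0)^2h^2+O(h^4)$. The main term has a fixed sign, so the absolute value in
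the Kac--Rice formula causes no difficulty. The conditional covariance matrix
of the two Hessians is never computed.

Several ingredients are borrowed. Removing the degeneracy on the diagonal by
divided differences is a classical device, see Cuzick \cite{Cu}, and it was
developed for critical points in \cite{GS,AGLS}. That the two determinants are
opposite to first order is already seen in \cite{BCW1,BCW2}. The closest
earlier argument is that of \cite{LL}, which also places the two points
symmetrically and works with the field itself. What we add is the exact
decomposition \eqref{eq:hess} and the use of its parity. These replace the
asymptotic expansions and give the error $O(r^2)$ at once. We do not consider
the separation of critical points by type, for which see \cite{BCW2,AD,LL}.

\section{The two-point function near the diagonal}

Subscripts on $F$ denote partial derivatives, $H$ is the Hessian of $F$, and
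$\phi_X$ is the density of a Gaussian vector $X$. Implied constants may depend
on the law of $F$.

\subsection{The Kac--Rice formula}

We use the following standard result \cite[Theorem 6.3 and Proposition
6.5]{AW}. Let $F$ be a stationary Gaussian field, a.s.\ of class $C^3$, and
suppose that $(\nabla F(x),\nabla F(y))$ is non-degenerate for all distinct
$x,y$ in an open disc. Then $\E[N(B)(N(B)-1)]=\iint_{B\times B}K_2$ for all
Borel subsets $B$ of the disc, where
\begin{equation}\label{eq:KR}
K_2(x,y)=\phi_{(\nabla F(x),\nabla F(y))}(0)\;
\E\big[\,|\det H(x)\det H(y)|\;\big|\;\nabla F(x)=\nabla F(y)=0\big].
\end{equation}
This function is continuous off the diagonal, so it coincides with the limit
\eqref{eq:def}. The non-degeneracy is checked in Step 1 below.

\subsection{Two averages}

Define the spectral measure $\rho$ by
$\E[F(0)F(x)]=\int e^{i\langle\lambda,x\rangle}d\rho(\lambda)$. For Gaussian
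variables a.s.\ convergence implies convergence in $L^2$. Hence $F$ has four
derivatives in mean square, that is,
\begin{equation}\label{eq:moment}
\int\|\lambda\|^8\,d\rho(\lambda)<\infty.
\end{equation}
For $0<h\le1$ and a function $f$ on $\R^2$, put
\[
Sf=\frac{f(h,0)+f(-h,0)}2,\qquad Mf=\frac1{2h}\int_{-h}^hf(t,0)\,dt.
\]
If $f$ is $C^1$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:ftc}
f(\pm h,0)=Sf\pm h\,M(\partial_1f).
\end{equation}

\begin{lemma}\label{lem}
Let $f$ and $g$ be partial derivatives of $F$ of order at most $3$, and let
$T,T'\in\{S,M\}$. Then
\[
\Cov(Tf,T'g)=\Cov(f(0),g(0))+O(h^2).
\]
If $f$ has order $2$, then also $\Var(Sf-Mf)=O(h^4)$.
\end{lemma}

\begin{proof}
Let $f=\partial^\alpha F$. The spectral isometry into $L^2(\rho)$ sends
$f(t,0)$ to $(i\lambda)^\alpha e^{it\lambda_1}$. It therefore sends $Sf$ and
$Mf$ to $(i\lambda)^\alpha$ multiplied by $\cos(h\lambda_1)$ and by
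$\sin(h\lambda_1)/(h\lambda_1)$ respectively. Both multipliers lie in $[-1,1]$
and differ from $1$ by at most $h^2\lambda_1^2/2$. So the error in the first
claim is at most $h^2\int(1+\|\lambda\|^8)\,d\rho$, and the variance in the
second is at most $h^4\int\|\lambda\|^8\,d\rho$. Now use \eqref{eq:moment}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $x=(-h,0)$ and $y=(h,0)$, so that $r=2h$, and set
\[
Z_h=(SF_1,\,SF_2,\,MF_{11},\,MF_{12}),\qquad U_h=MF_{111},\qquad W_h=MF_{22}.
\]
Let $Z_0=(F_1,F_2,F_{11},F_{12})$, $U_0=F_{111}$ and $W_0=F_{22}$, all
evaluated at the origin. By Lemma \ref{lem}, the covariance matrix $\Sigma_h$
of $(Z_h,U_h,W_h)$ satisfies
\begin{equation}\label{eq:Sigma}
\Sigma_h=\Sigma_0+O(h^2).
\end{equation}

\smallskip
\emph{Step 1: the gradients.} The vector $Z_0$ is non-degenerate (see Appendix
\ref{app}), hence so is $Z_h$ for small $h$. By \eqref{eq:ftc} with $f=F_1$ and
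$f=F_2$, the vector $(\nabla F(x),\nabla F(y))$ is the image of $Z_h$ under a
linear map of determinant $\pm(2h)^2$. So it is non-degenerate too, and
\eqref{eq:KR} becomes
\begin{equation}\label{eq:step1}
K_2(2h)=\frac{\phi_{Z_h}(0)}{4h^2}\;
\E\big[\,|\det H(x)\det H(y)|\;\big|\;Z_h=0\big].
\end{equation}

\smallskip
\emph{Step 2: the Hessians.} Applying \eqref{eq:ftc} to the entries of $H$, we
get
\begin{equation}\label{eq:hess}
H(\pm h,0)=MH\pm hQ+h^2R,\qquad Q=M(\partial_1H),\quad R=\frac{SH-MH}{h^2}.
\end{equation}
By Lemma \ref{lem}, the entries of $MH$, $Q$ and $R$ have variances bounded
uniformly in $h$. Conditioning on $Z_h=0$ leaves them centred Gaussian and does
not increase their variances, so their conditional fourth moments are $O(1)$.

Given $Z_h=0$, we have $MH=\diag(0,W_h)$. Thus $\det H(\pm h,0)=p(\pm h)$,
where
\[
p(t)=(tQ_{11}+t^2R_{11})(W_h+tQ_{22}+t^2R_{22})-(tQ_{12}+t^2R_{12})^2.
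\]
Here $p(0)=0$ and $p'(0)=Q_{11}W_h=U_hW_h$. The polynomial $p(t)p(-t)$ is even,
so
\[
\det H(x)\det H(y)=-h^2U_h^2W_h^2+h^4(c_4+c_6h^2+c_8h^4),
\]
where the $c_j$ are fixed quartic forms in $W_h$ and the entries of $Q$ and
$R$. By H\"older's inequality, $\E[\,|c_j|\mid Z_h=0]=O(1)$. Take absolute
values, use the triangle inequality and substitute into \eqref{eq:step1}. As
$\phi_{Z_h}(0)$ is bounded, this gives
\begin{equation}\label{eq:step2}
K_2(2h)=\tfrac14\,\phi_{Z_h}(0)\;\E[U_h^2W_h^2\mid Z_h=0]+O(h^2).
\end{equation}

\smallskip
\emph{Step 3: setting $h=0$.} The conditional expectation in \eqref{eq:step2}
equals $s_{11}s_{22}+2s_{12}^2$, where $(s_{ij})$ is the Schur complement of
the block $\Cov Z_h$ in $\Sigma_h$. Since $\Cov Z_0$ is invertible, the main
term of \eqref{eq:step2} is a smooth function of $\Sigma_h$ near $\Sigma_0$.
By \eqref{eq:Sigma},
\begin{equation}\label{eq:step3}
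K_2(r)=\tfrac14\,\phi_{Z_0}(0)\;\E[F_{111}^2F_{22}^2\mid Z_0=0]+O(r^2).
\end{equation}

\smallskip
\emph{Step 4: the constant.} By Appendix \ref{app}, the pairs $(F_1,F_{111})$
and $(F_{11},F_{22})$ and the variables $F_2$ and $F_{12}$ are mutually
independent, with respective covariances
\begin{equation}\label{eq:blocks}
\begin{pmatrix}2&-24g_4\\-24g_4&720g_6\end{pmatrix},\qquad
\begin{pmatrix}24g_4&8g_4\\8g_4&24g_4\end{pmatrix},\qquad 2,\qquad 8g_4.
\end{equation}
Hence $\phi_{Z_0}(0)=(64\sqrt3\,\pi^2g_4)^{-1}$. Given $Z_0=0$, the variables
$F_{111}$ and $F_{22}$ are independent, with variances $720g_6-288g_4^2$ and
$64g_4/3$. The main term of \eqref{eq:step3} is therefore
\[
\frac14\cdot\frac{720g_6-288g_4^2}{64\sqrt3\,\pi^2g_4}\cdot\frac{64g_4}3
=\frac{4\sqrt3}{\pi^2}\,(5g_6-2g_4^2).
\]
It is positive because
\[
720g_6-288g_4^2=\int\lambda_1^2(\lambda_1^2-12g_4)^2\,d\rho(\lambda).
\]
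Indeed, the integrand vanishes only on three lines, and these cannot carry a
rotation invariant measure that is not concentrated at the origin. \qed

\begin{remark}
It is noted in \cite{BCW2} that less smoothness suffices for
$K_2(r)=a_F+o(1)$. The proof above gives this for $F$ of class $C^3$. In that
case $\int\|\lambda\|^6d\rho<\infty$, and dominated convergence in the proof of
Lemma \ref{lem} shows that $\Sigma_h\to\Sigma_0$ and that $hR\to0$ in $L^2$.
Hence $p(\pm h)/h=\pm U_hW_h+o(1)$ in $L^2$ given $Z_h=0$, and
\eqref{eq:step2} and \eqref{eq:step3} hold with error $o(1)$.
\end{remark}

\section{Proof of Theorem \ref{thm:aniso}: anisotropic fields}

Choose orthonormal coordinates in which $e=(1,0)$. Lemma \ref{lem} and Steps
1--3 use only stationarity, \eqref{eq:moment} and the non-degeneracy of $Z_0$.
Their constants depend only on $\int(1+\|\lambda\|^8)\,d\rho$ and on a lower
bound for the least eigenvalue of $\Cov Z_0$. By hypothesis and compactness of
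the circle, this bound can be chosen independently of $e$. So
\eqref{eq:step3} holds for $K_2(0,re)$ uniformly in $e$, with main term
\[
a_F(e)=\tfrac14\,\phi_{(\nabla F,\nabla\partial_eF)}(0)\;
\E\big[(\partial_e^3F)^2(\partial_{e^\perp}^2F)^2\;\big|\;
\nabla F=\nabla\partial_eF=0\big].
\]
This is continuous in $e$. It is positive because, by hypothesis, the
conditional law of $(\partial_e^3F,\partial_{e^\perp}^2F)$ is non-degenerate.
\qed

\appendix

\section{Covariance matrix of $(Z_0,U_0,W_0)$}\label{app}

Let $F$ be as in Theorem \ref{thm:main}. Then $\rho$ is rotation invariant, and
it is not concentrated at the origin since $F$ is nonconstant. We have
\[
\Cov(\partial^\alpha F(0),\partial^\beta F(0))
=i^{|\alpha|-|\beta|}\int\lambda^{\alpha+\beta}\,d\rho(\lambda).
\]
In polar coordinates the angle $\theta$ is uniformly distributed, so this
integral vanishes unless both entries of $\alpha+\beta$ are even. This gives
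the independence used in Step 4. From \eqref{eq:cov} we read off, for $j=1,2$,
\[
\int\lambda_j^2\,d\rho=2,\qquad\int\lambda_j^4\,d\rho=24g_4,\qquad
\int\lambda_j^6\,d\rho=720g_6.
\]
In particular $g_4>0$. The means of $\cos^2\theta\sin^2\theta$ and
$\cos^4\theta$ are $1/8$ and $3/8$, so $\int\lambda_1^2\lambda_2^2\,d\rho=8g_4$.
This proves \eqref{eq:blocks}, and shows that
$\Cov Z_0=\diag(2,2,24g_4,8g_4)$ is invertible.

\begin{thebibliography}{9}

\bibitem{AGLS} M.~Ancona, L.~Gass, T.~Letendre and M.~Stecconi,
\emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and
limit theorems}, arXiv:2501.10226.

\bibitem{AD} J.-M.~Aza\"is and C.~Delmas,
\emph{Mean number and correlation function of critical points of isotropic
Gaussian fields and some results on GOE random matrices},
Stochastic Process. Appl. \textbf{150} (2022); arXiv:1911.02300.

\bibitem{AW} J.-M.~Aza\"is and M.~Wschebor,
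\emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{BCW1} D.~Beliaev, V.~Cammarota and I.~Wigman,
\emph{Two point function for critical points of a random plane wave},
Int. Math. Res. Not. (2019); arXiv:1704.04943.

\bibitem{BCW2} D.~Beliaev, V.~Cammarota and I.~Wigman,
\emph{No repulsion between critical points for planar Gaussian random fields},
Electron. Commun. Probab. \textbf{25} (2020), no.~82; arXiv:1911.03455.

\bibitem{Cu} J.~Cuzick,
\emph{Conditions for finite moments of the number of zero crossings for
Gaussian processes}, Ann. Probab. \textbf{3} (1975), 849--858.

\bibitem{GS} L.~Gass and M.~Stecconi,
\emph{The number of critical points of a Gaussian field: finiteness of
moments}, Probab. Theory Related Fields (2024); arXiv:2305.17586.

\bibitem{LL} S.~Ladgham and R.~Lachi\`eze-Rey,
\emph{Local repulsion of planar Gaussian critical points}, arXiv:2209.04150.

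\bibitem{Mu} S.~Muirhead,
\emph{A second moment bound for critical points of planar Gaussian fields in
shrinking height windows}, Statist. Probab. Lett. (2020); arXiv:1901.11336.

\end{thebibliography}

\end{document}
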